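\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Improved exponents for bipartite Erd\H{o}s-Rado numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bipartite Erd\H{o}s-Rado number $ER_B(m)$ is the least $n$ such that every edge-coloring of $K_{n,n}$, with any number of colors, contains a canonically colored $K_{m,m}$. We show that
\[
ER_B(m)\le (1+o(1))\,m^{2m},
\]
improving on the previous bound $m^{(3+o(1))m}$. The lower bound remains $m^{(1-o(1))m}$, and we show that raising its exponent would require beating the probabilistic construction in the Zarankiewicz problem. In two related problems we determine the exponent exactly: when the number of edges of the host graph is minimized, and when the target is $K_{s,t}$ with $s$ and $t/s$ tending to infinity.
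\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical Ramsey theory}
Ramsey's theorem fails when the number of colors is unrestricted, but Erd\H{o}s and Rado \cite{ER} found a substitute: every edge-coloring of a large enough ordered clique contains a $K_m$ which is monochromatic, rainbow, or colored according to the smaller or the larger endpoint of each edge. Lefmann and R\"odl \cite{LR} proved that the number of vertices required lies between $2^{\Omega(m^2)}$ and $2^{O(m^2\log m)}$. (All logarithms are natural unless a base is shown.)

Rado \cite{Rado} established the bipartite analogue. Given a coloring $\Delta\colon A\times B\to\N$, a copy of $K_{s,t}$ will always have $s$ vertices in $A$ and $t$ vertices in $B$. It is \emph{canonical} if it has one of four patterns:
\begin{itemize}
\item \emph{monochromatic}: all edges have the same color;
\item \emph{left-colored}: two edges have the same color exactly when they meet in $A$;
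\item \emph{right-colored}: two edges have the same color exactly when they meet in $B$;
\item \emph{rainbow}: all edges have different colors.
\end{itemize}
Let $ER_B(s,t)$ be the least $n$ such that every coloring of $K_{n,n}$ contains a canonical $K_{s,t}$, and write $ER_B(m)=ER_B(m,m)$.

\subsection{Bipartite Erd\H{o}s-Rado numbers}
The order of magnitude of $\log ER_B(m)$ was found by Dob\'ak and Mulrenin. Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} independently obtained the corresponding result for complete host graphs.

\begin{theorem}[Dob\'ak-Mulrenin \cite{DM}]\label{old}
We have $m^{(1-o(1))m}\le ER_B(m)\le m^{(8+o(1))m}$.
\end{theorem}

Dob\'ak and Mulrenin raised the question of narrowing this gap. Az\'ocar Carvajal, Santos, and Schacht \cite{ASS} lowered the constant $8$ to $3$, which to our knowledge is the best previous bound; see \cite{GHMS} for later work on hypergraphs. Our main result is the following.

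\begin{theorem}\label{main}
As $m\to\infty$,
\[
ER_B(m)\le (1+o(1))\,m^{2m}.
\]
\end{theorem}

Suppose that only $m^2-1$ colors are used, so that rainbow copies cannot occur. The K\H{o}v\'ari-S\'os-Tur\'an double count \cite{KST} then finds a canonical $K_{m,m}$ at $n=(1+o(1))m^{2m}$ (see Lemma \ref{count}(i)). Theorem \ref{main} says that this bound holds with no restriction on the number of colors.

We do not determine the constant in the exponent, which is now confined to $[1,2]$. The remaining factor of $2$ is tied to the familiar gap in the Zarankiewicz problem. Let $Z(m,p)$ be the least $n$ such that every subgraph of $K_{n,n}$ with at least $pn^2$ edges contains $K_{m,m}$. When $p=\Theta(m^{-2})$, random graphs and \cite{KST} give
\[
m^{(1-o(1))m}\le Z(m,p)\le m^{(2+o(1))m}.
\]

\begin{theorem}\label{zar}
For all large $m$, we have $ER_B(m)\le 320^m\cdot Z\big(m,\tfrac{1}{32m^2}\big)$.
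\end{theorem}

Thus the lower bound in Theorem \ref{old} has the correct exponent unless there are $K_{m,m}$-free graphs which beat the random ones in the exponent.

In two neighboring problems this obstacle disappears, and we obtain sharp exponents. Let $\widehat{ER}_B(m)$ be the least number of edges in a bipartite graph every coloring of which contains a canonical $K_{m,m}$. The proof in \cite{DM} uses a very unbalanced host graph, and shows that $\widehat{ER}_B(m)\le m^{(8+o(1))m}$.

\begin{theorem}\label{size}
For all large $m$,
\[
(m^2-1)^{m-1}\le \widehat{ER}_B(m)\le (44m)^{2m}.
\]
In particular, $\log \widehat{ER}_B(m)=2m\log m+O(m)$.
\end{theorem}

\begin{theorem}\label{off}
There is an absolute constant $C$ such that for all large $s$ and all $t\ge s$,
\[
(st-1)^{(s-1)t/(s+t)}\le ER_B(s,t)\le t^2\,(Cst\log s)^s.
\]
In particular, $\log ER_B(s,t)=(1+o(1))\,s\log(st)$ if $s\to\infty$ and $t/s\to\infty$.
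\end{theorem}

The proofs in \cite{DM,ASS} either find a color which is popular at many vertices and apply the K\H{o}v\'ari-S\'os-Tur\'an theorem, or else find a rainbow copy greedily or by sampling. In \cite{ASS} a color is popular if it has density about $m^{-3}$. For cliques, that threshold is known to be correct up to a logarithm \cite{AJMP}. We keep the first half of this dichotomy, but use it on many subsets of $A$ rather than once.

For Theorem \ref{main}, we fix $m$ random vertices of $B$ and look for $m$ vertices of $A$ which send pairwise disjoint sets of $m$ colors to them. We let the colors arrive at random times, and show that the expected wait for one such set is too short for a family with no $m$ disjoint members. Theorems \ref{zar} and \ref{size} use an induction modeled on the Lov\'asz local lemma \cite{EL}. Theorem \ref{off} uses the spread lemma \cite{ALWZ,FKNP}.

Section \ref{lower} contains the lower bounds, and Section \ref{upper} contains the proof of Theorem \ref{main}. The other upper bounds are proved in Sections \ref{local} and \ref{spread}. Section \ref{conclusion} discusses what remains open.

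\section{The lower bounds in Theorems \ref{size} and \ref{off}}\label{lower}

Both bounds come from the random coloring used in \cite{DM}. Let $2\le s\le t$, and color the edges of a bipartite graph independently and uniformly with $q=st-1$ colors. No $K_{s,t}$ is rainbow, so in a canonical copy either every left vertex or every right vertex sees a single color. For a given copy, this has probability at most
\[
q^{-s(t-1)}+q^{-t(s-1)}\le 2q^{-t(s-1)}.
\]
If every coloring contains a canonical copy, then the graph must contain at least $q^{t(s-1)}/2$ copies of $K_{s,t}$.

The graph $K_{n,n}$ contains at most $n^{s+t}/2$ copies, which gives the lower bound in Theorem \ref{off}. A bipartite graph with $h$ edges contains at most $\binom hm\le h^m/2$ copies of $K_{m,m}$, since each is determined by any of its perfect matchings (compare \cite{ErRo}). This gives the lower bound in Theorem \ref{size}. \qed

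\section{The upper bound in Theorem \ref{main}}\label{upper}

We begin with the canonical pigeonhole principle.

\begin{proposition}\label{php}
Any function on a set of more than $(M-1)^2$ elements is constant or injective on some subset of size $M$.
\end{proposition}

The next lemma is a moment form of the counting arguments in \cite{KST,DM}. We write $x_+=\max\{x,0\}$. For a nonnegative function $g$ on a finite set, we write $\|g\|_k=(\E g^k)^{1/k}$, where the argument of $g$ is uniformly random.

\begin{lemma}\label{count}
Let $2\le s\le t$, let $\Delta\colon A\times B\to\N$ have no canonical $K_{s,t}$, and let $X\subseteq A$ and $Y\subseteq B$ be nonempty.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $b\in Y$, let $p_b(c)$ be the proportion of $a\in X$ with $\Delta(a,b)=c$, and put $\rho_X(b)=\big(\sum_c p_b(c)^s\big)^{1/(s-1)}$. Then
\[
\|\rho_X\|_{s-1}\le \Big(\frac{t^2}{|Y|}\Big)^{1/(s-1)}+\frac{s}{|X|}.
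\]
\item Let $f\colon X\to\N$ and $r\ge1$. For $b_1,\dots,b_r\in Y$, let $d(b_1,\dots,b_r)$ be the proportion of $a\in X$ with $\Delta(a,b_i)=f(a)$ for all $i$. Then
\[
\|d\|_s\le \Big(\frac{t}{|Y|}\Big)^{r/s}+2\Big(\frac{s^2}{|X|}\Big)^{1/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $|X|\ge s$. The probability that $\Delta(\cdot,b)$ is constant on a random $s$-subset of $X$ is at least $\sum_c p_b(c)\,(p_b(c)-s/|X|)_+^{s-1}$. Each $s$-set has this property for at most $(t-1)^2$ vertices $b$, since otherwise Proposition \ref{php} gives a monochromatic or right-colored $K_{s,t}$. So if we choose $b$ uniformly and then $c$ according to $p_b$, we have
\[
\E\,(p_b(c)-s/|X|)_+^{s-1}\le t^2/|Y|.
\]
As $\E\,p_b(c)^{s-1}=\|\rho_X\|_{s-1}^{s-1}$, the claim follows from Minkowski's inequality.

(ii) Put $\eta=2(s^2/|X|)^{1/3}$ and $M=\lceil (s|X|)^{1/3}\rceil$. We may assume that $\eta<1$. Note that $s/M\le\eta/2$ and $(M-1)^2\le\eta|X|/2$. By Proposition \ref{php}, all but at most $\eta|X|/2$ elements of $X$ can be partitioned into $M$-sets on each of which $f$ is constant or injective. Choose one of these parts at random, and let $S$ be a random $s$-subset of it.

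A set of density $\alpha$ in $X$ has average density at least $\alpha-\eta/2$ in the parts. By convexity, it contains $S$ with probability at least $(\alpha-\eta)_+^s$. On the other hand, for each $S$, fewer than $t$ vertices $b$ satisfy $\Delta(a,b)=f(a)$ for all $a\in S$, since there is no monochromatic or left-colored $K_{s,t}$. Hence $\E\,(d-\eta)_+^s\le (t/|Y|)^r$, and we apply Minkowski's inequality again.
\end{proof}

We will also use that, by Jensen's inequality, every probability distribution $\nu$ satisfies
\begin{equation}\label{coll}
\sum_c\nu(c)^2\le\Big(\sum_c\nu(c)^s\Big)^{1/(s-1)}\qquad(s\ge2).
\end{equation}

Now let the colors be $[N]=\{1,\dots,N\}$, and let each color \emph{ring} at the times of an independent Poisson process of rate $1$. We need two facts about these clocks. The first rests on an averaging argument in the tradition of Kleitman \cite{Kleitman}; an inequality for random orderings of the same kind appears in \cite{Jud}.

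\begin{lemma}\label{pack}
Let $r\ge2$, and let $\F$ be a family of nonempty subsets of $[N]$ with no $r$ pairwise disjoint members. Let $\tau$ be the first time by which all colors of some member of $\F$ have rung, with $\tau=\infty$ if $\F$ is empty. Then
\[
\E\min\{\tau,2\}\ge\log\frac{r}{r-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\F$ is nonempty. View $[N]$ as a uniformly shuffled deck of cards, and let $D$ be the least number such that the top $D$ cards contain a member of $\F$. Let $r$ players draw from the top, one after another, each continuing until their hand contains a member of $\F$ or the deck is empty. Let $D_i$ be the size of the $i$th hand, plus $1$ if that hand contains no member of $\F$. Some player must fail, so $\sum_iD_i\ge N+1$.

Given the earlier hands, the remaining cards are in uniformly random order. The distribution of $D_i$ is therefore unchanged if player $i$ draws from the bottom instead. In that case $D_i$ is at most the value of $D$ for the reversed deck. Thus $\E D_i\le \E D$, and so $\E D\ge(N+1)/r$.

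Order the deck by the times $\xi_c$ at which the colors first ring. The variables $1-e^{-\xi_c}$ are independent and uniform on $[0,1]$, and $1-e^{-\tau}$ is the $D$th smallest of them. Their order is independent of their order statistics, so
\[
\E(1-e^{-\tau})=\frac{\E D}{N+1}\ge\frac1r.
\]
Finally, put $\lambda=\log\frac r{r-1}<1$. The tangent to $1-e^{-u}$ at $u=\lambda$ is $\frac1r+(1-\frac1r)(u-\lambda)$, which exceeds $1$ at $u=2$. Hence $1-e^{-\tau}\le\frac1r+(1-\frac1r)(\min\{\tau,2\}-\lambda)$, and we take expectations.
\end{proof}

The second fact is a form of rejection sampling.

\begin{lemma}\label{wait}
Let $\nu$ be a probability distribution on $[N]$, and let $\gamma\ge\sum_c\nu(c)^2$. Accept each ring of each color $c$ independently with probability $\min\{1,2\nu(c)/\gamma\}$. Let $\ell$ be the time of the first accepted ring, and let $U$ be the $\nu$-measure of the set of colors which ring in $(0,\ell]$. Then $\E\ell\le\gamma$, and $\Prob[U\le y]\le 6y/\gamma$ for all $0<y\le1/2$.
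\end{lemma}

\begin{proof}
Since $\min\{1,2x\}\ge 2x-x^2$, accepted rings occur at rate at least $2/\gamma-\sum_c\nu(c)^2/\gamma^2\ge1/\gamma$. This proves the first claim.

Let $\mu(u)$ be the $\nu$-measure of the colors which have rung by time $u$, and let $u^*$ be the first time at which $\mu(u)>y$. Before $u^*$, the process $\mu$ increases at expected rate $1-\mu\ge1/2$. It never exceeds $1$, so $\E u^*\le2$.

If $U\le y$, then some ring strictly before $u^*$ is accepted. The colors which ring before $u^*$ have total measure at most $y$, so the probability that the first ring of one of them is accepted is at most $2y/\gamma$. Accepted rings of colors which have already rung occur at rate at most $2y/\gamma$ before $u^*$, so their expected number is at most $4y/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps\in(0,1)$, let $m$ be large, and put $n=\lceil e^{\eps}m^{2m}\rceil$. Implicit constants may depend on $\eps$. Suppose for a contradiction that $|A|=|B|=n$ and that $\Delta\colon A\times B\to[N]$ has no canonical $K_{m,m}$.

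We first record two consequences of Lemma \ref{count} with $s=t=m$ and $Y=B$. Let $X\subseteq A$ have at least $m^{11}$ elements, and put $\rho^*_X(b)=\max\{\rho_X(b),1/(2m^2)\}$. Part (i) gives $\|\rho_X\|_{m-1}\le m^{-2}e^{-\eps/(m-1)}+m^{-10}$. Hence $\E\,\rho_X^*(b)^{m-1}\le(e^{-\eps}+o(1))\,m^{-2(m-1)}$, and so
\begin{equation}\label{rho}
\E\,\rho^*_X(b)\le\frac1{m^2}\Big(1-\frac{\eps+o(1)}{m}\Big).
\end{equation}
For any $f\colon X\to\N$, part (ii) with $r=1$ gives $\|d\|_m\le(1+o(1))m^{-2}$. By Markov's inequality,
\begin{equation}\label{repeat}
\Prob\big[d(b)>(1+\eps)m^{-2}\big]\le e^{-\Omega(m)}.
\end{equation}

Choose $b_1,\dots,b_m\in B$ uniformly, independently of each other and of the clocks. For $a\in A$, write
\[
w_j(a)=\big(\Delta(a,b_1),\dots,\Delta(a,b_j)\big).
\]
Let $\F$ consist of the sets of entries of those words $w_m(a)$ whose $m$ entries are distinct. Any $m$ pairwise disjoint members of $\F$ would give a rainbow $K_{m,m}$. Applying Lemma \ref{pack} for each outcome of $b_1,\dots,b_m$, we obtain
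\begin{equation}\label{slow}
\E\min\{\tau,2\}\ge\log\frac m{m-1}\ge\frac1m+\frac1{2m^2}.
\end{equation}
We will contradict this by collecting a member of $\F$ more quickly.

\medskip
\noindent\textbf{Step 1: the procedure.}
Starting from $L_0=0$ and $X_0=A$, we construct times $L_j$ and sets $X_j\subseteq A$ such that every $a\in X_j$ satisfies
\begin{equation}\label{inv}
\text{the entries of $w_j(a)$ are distinct and have all rung by time $L_j$.}
\end{equation}
Put $k=\lfloor m/2\rfloor$ and $\sigma_j=(1+\eps)(j-1)/m^2$. For $j=1,\dots,m$, round $j$ runs as follows.
\begin{enumerate}[label=(\alph*)]
\item If $|X_{j-1}|<m^{11}$, abort.
\item Reveal $b_j$, and let $X_j'$ be the set of $a\in X_{j-1}$ for which $w_j(a)$ has distinct entries. If $|X_j'|<(1-\sigma_j)|X_{j-1}|$, abort.
\item Let $\nu_j$ be the distribution of $\Delta(a,b_j)$ for uniform $a\in X_j'$, and put
\[
\gamma_j=(1-\sigma_j)^{-m/(m-1)}\rho^*_{X_{j-1}}(b_j).
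\]
Run the rule of Lemma \ref{wait} for $\nu_j$ and $\gamma_j$ from time $L_{j-1}$, and let $L_j$ be the time at which it stops. Let $X_j''$ be the set of $a\in X_j'$ for which $\Delta(a,b_j)$ rings in $(L_{j-1},L_j]$.
\item If $j\ne k$, put $X_j=X_j''$. If $j=k$, let $X_k$ be the set of \emph{all} $a\in A$ which satisfy \eqref{inv}.
\end{enumerate}

In (c) we have $\nu_j(c)\le p_{b_j}(c)/(1-\sigma_j)$, where $p_{b_j}$ is taken with respect to $X_{j-1}$. Hence $\sum_c\nu_j(c)^2\le\gamma_j$ by \eqref{coll}, as Lemma \ref{wait} requires. Conditionally on the earlier rounds, $b_j$ is uniform and the clocks after $L_{j-1}$ are fresh. The set $X_j''$ is nonempty, because the accepted color has positive measure.

Let $L$ be the time at which the procedure finishes or aborts. If it finishes, then $\tau\le L$. Writing $\mathcal A$ for the event that it aborts and $L\le2$, we therefore have
\begin{equation}\label{split}
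\E\min\{\tau,2\}\le\E L+2\,\Prob[\mathcal A].
\end{equation}

\medskip
\noindent\textbf{Step 2: the expected duration.}
We have $(1-\sigma_j)^{-m/(m-1)}=1+\sigma_j+O(m^{-2})$. By Lemma \ref{wait} and \eqref{rho},
\begin{equation}\label{fast}
\E L\le\frac1{m^2}\Big(1-\frac{\eps+o(1)}m\Big)\Big(m+\frac{1+\eps}2+o(1)\Big)
=\frac1m+\frac{1-\eps+o(1)}{2m^2}.
\end{equation}
In view of \eqref{slow}, \eqref{split}, and \eqref{fast}, it suffices to prove that $\Prob[\mathcal A]\le e^{-\Omega(m)}$.

\medskip
\noindent\textbf{Step 3: the sizes of the sets.}
Apply \eqref{repeat} with $X=X_{j-1}$ and $f=\Delta(\cdot,b_i)$, for each $i<j$. This shows that the probability of ever aborting in (b) is at most $m^2e^{-\Omega(m)}$. It remains to deal with (a).

Put $U_j=|X_j''|/|X_j'|$ if round $j$ is completed, and $U_j=1$ otherwise. In a completed round, $|X_j''|\ge(U_j/2)|X_{j-1}|$. Since $\gamma_j\ge1/(2m^2)$, Lemma \ref{wait} shows that, conditionally on the earlier rounds, $\Prob[U_j\le y]\le12m^2y$ for all $y>0$. The conditional expectation of $U_j^{-1/2}$ is thus at most $2\sqrt{12m^2}\le7m$. By Markov's inequality, with probability at least $1-m^22^{-m}$ we have $\prod_{i<l\le j}U_l^{-1/2}\le2^m(7m)^{j-i}$ for all $0\le i<j\le m$, and hence
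\begin{equation}\label{prod}
\prod_{i<l\le j}\frac{U_l}2\ge400^{-m}m^{-2(j-i)}\qquad\text{for all }0\le i<j\le m.
\end{equation}

Suppose that \eqref{prod} holds, and put $x=400^{-m}m^{2(m-k)}$. Every completed round $j\le k$ has $|X_j''|\ge x\ge m^{11}$. If also $|X_k|\ge xm^{m/8}$, then every later completed round has $|X_j|\ge400^{-2m}m^{m/8}\ge m^{11}$. So it is enough to bound the probability of the event $\mathcal B$ that round $k$ is completed and
\[
L_k\le2,\qquad |X_k''|\ge x,\qquad |X_k|<xm^{m/8}.
\]

\medskip
\noindent\textbf{Step 4: the gain in round $k$.}
The words of vertices in $X_k''$ have rung in the correct order, whereas $X_k$ allows any order. We show that this makes $X_k$ much larger.

Condition on $b_1,\dots,b_k$. Let $c_1,\dots,c_H$ be the sequence of colors which ring during $[0,2]$, with repetitions. Given $H$, its terms are independent and uniform in $[N]$. For $0\le h\le H$, let $V_h$ be the set of $a\in A$ such that the entries of $w_k(a)$ are distinct and all occur among $c_1,\dots,c_h$. Let $V_h^{\to}\subseteq V_h$ consist of those $a$ for which $w_k(a)$ is a subsequence of $(c_1,\dots,c_h)$. Both sets increase with $h$.

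Let $h^*$ be the largest $h\le H$ with $|V_h|<xm^{m/8}$. On the event $\mathcal B$, if $h$ is the number of rings up to time $L_k$, then $X_k=V_h$ and $X_k''\subseteq V_h^{\to}$. Consequently $h\le h^*$ and $|V_{h^*}^{\to}|\ge x$.

The event $h^*=h$ is invariant under permutations of $c_1,\dots,c_h$. Hence, given $H$, $h^*$, the multiset of the first $h^*$ terms, and all later terms, the first $h^*$ terms are in uniformly random order. The same data determine $V_{h^*}$. They also determine the event $\mathcal G$ that, for every $a\in A$, the colors in $w_k(a)$ ring at most $k\sqrt m$ times in total during $[0,2]$. This total is Poisson with mean at most $2k$, so $\mathcal G$ fails with probability at most
\[
n\,(2e/\sqrt m)^{k\sqrt m}\le e^{-\Omega(m)}.
\]

Suppose that $\mathcal G$ holds, and let $a\in V_{h^*}$. By the AM-GM inequality, there are at most $m^{k/2}$ ways to choose one occurrence of each entry of $w_k(a)$ among the first $h^*$ terms. Each choice is in the correct order with probability $1/k!$. Markov's inequality now gives
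\[
\Prob[\mathcal B\cap\mathcal G]\le\frac1x\cdot xm^{m/8}\cdot\frac{m^{k/2}}{k!}=m^{-m/8+o(m)}.
\]
Thus $\Prob[\mathcal A]\le e^{-\Omega(m)}$, which gives the desired contradiction. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{The upper bounds in Theorems \ref{zar} and \ref{size}}\label{local}

The procedure above shrinks $A$ by a superexponential factor. The next lemma has worse constants, but it only requires control of subsets of exponentially small density. Its proof adapts the induction in the Lov\'asz local lemma \cite{EL}.

\begin{lemma}\label{lll}
Let $m\ge2$, let $0<\beta\le4^{-m}/(16m^2)$, and let $\Delta\colon A\times B\to\N$. Suppose that whenever $X\subseteq A$ and $Y\subseteq B$ satisfy $|X|\ge\beta|A|$ and $|Y|\ge\beta|B|$, the following hold for uniformly random $(a,b)\in X\times Y$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Prob[\Delta(a,b)=c]\le1/(32m^2)$ for every color $c$;
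\item $\Prob[\Delta(a,b)=f(a)]\le1/(32m)$ for every $f\colon X\to\N$;
\item $\Prob[\Delta(a,b)=g(b)]\le1/(32m)$ for every $g\colon Y\to\N$.
\end{enumerate}
Then $\Delta$ has a rainbow $K_{m,m}$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$ independently and uniformly, and give the cell $(i,j)\in[m]^2$ the color $\Delta(a_i,b_j)$. A pair $\pi$ of distinct cells is \emph{satisfied} if its cells have different colors. Give $\pi$ the weight $x_\pi=1/(8m)$ if its cells share a row or column, and $x_\pi=1/(8m^2)$ otherwise. For a set $\Gamma$ of pairs, let $P(\Gamma)$ be the probability that all of them are satisfied. We prove by induction on $|\Gamma|$ that
\begin{equation}\label{ind}
P(\Gamma\cup\{\pi\})\ge(1-x_\pi)P(\Gamma)\qquad\text{for all }\pi\notin\Gamma.
\end{equation}
This implies that all pairs are satisfied with positive probability. In that case the chosen vertices are distinct and span a rainbow $K_{m,m}$.

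Let $(i,j)$ be one of the cells of $\pi$. Obtain $\Gamma_1$ from $\Gamma$ by deleting the pairs which meet both row $i$ and column $j$. Obtain $\Gamma_2$ by deleting those which meet at least one of them.

The pairs containing any given cell have total weight at most $2m/(8m)+m^2/(8m^2)=3/8$. A pair in $\Gamma\setminus\Gamma_1$ either contains $(i,j)$ or has the form $\{(i,j'),(i',j)\}$ with $i'\ne i$ and $j'\ne j$. So these pairs have total weight at most $1/2$. Every pair in $\Gamma\setminus\Gamma_2$ contains one of at most $2m$ cells. Restoring the deleted pairs one at a time, the induction hypothesis gives
\[
P(\Gamma_1)\le2P(\Gamma)\qquad\text{and}\qquad P(\Gamma_2)\le4^mP(\Gamma).
\]

Condition on an outcome of the vertices other than $a_i$ and $b_j$ for which $\Gamma_2$ is satisfied. The choices of $(a_i,b_j)$ which satisfy $\Gamma_1$ form a product set $X\times Y$. The color of the other cell of $\pi$ is a function of $a_i$ if that cell is in row $i$, a function of $b_j$ if it is in column $j$, and a constant otherwise. Either $|X||Y|\le\beta|A||B|$, or the hypotheses apply to $X\times Y$. In both cases, the conditional probability that $\Gamma_1$ is satisfied and $\pi$ is not is at most
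\[
\frac{x_\pi}4\cdot\frac{|X||Y|}{|A||B|}+\beta.
\]
Averaging, we get
\[
P(\Gamma)-P(\Gamma\cup\{\pi\})\le\frac{x_\pi}4P(\Gamma_1)+\beta P(\Gamma_2)\le\Big(\frac{x_\pi}2+4^m\beta\Big)P(\Gamma)\le x_\pi P(\Gamma),
\]
which is \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zar} and of the upper bound in Theorem \ref{size}]
Let $m$ be large, so that we may take $\beta=5^{-m}$. Suppose that $\Delta$ has no canonical $K_{m,m}$. For each theorem we verify the hypotheses of Lemma \ref{lll}, which is a contradiction.

Conditions (ii) and (iii) hold whenever $|X|\ge m^{11}$ and $|Y|\ge(64m)^m$. Indeed, Lemma \ref{count}(ii) bounds the probability in (ii) by $m^{1/m}/(64m)+2m^{-3}$. By Lemma \ref{count}(i), the probability in (iii) is at most
\[
\E_b\max_cp_b(c)\le\|\rho_X\|_{m-1}^{(m-1)/m}\le\frac{1+o(1)}{64m}.
\]

For Theorem \ref{size}, take $|A|=6^m$ and $|B|=(320m^2)^m$, so that $|A||B|\le(44m)^{2m}$. The sets in Lemma \ref{lll} satisfy $|X|\ge m^{11}$ and $|Y|\ge(64m^2)^m$. Lemma \ref{count}(ii) with $f$ constant bounds the probability in (i) by $m^{1/m}/(64m^2)+2m^{-3}\le1/(32m^2)$.

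For Theorem \ref{zar}, put $Z=Z(m,1/(32m^2))$ and take $|A|=|B|=320^mZ$. We have $Z\ge m^m$. Indeed, for $n\le m^m$, a random subgraph of $K_{n,n}$ with edge probability $m^{-2}$ contains at most $(m!)^{-2}$ copies of $K_{m,m}$ in expectation. For $n\ge m^2$ it has density at least $1/(32m^2)$ with high probability, and for $n<m^2$ a perfect matching is dense enough. Thus $|X|,|Y|\ge64^mZ\ge(64m)^m$, and (ii) and (iii) hold. If (i) failed, then by averaging some color would have density at least $1/(32m^2)$ between two sets of size $Z$. This would give a monochromatic $K_{m,m}$.
\end{proof}

\section{The upper bound in Theorem \ref{off}}\label{spread}

A hypergraph, possibly with repeated edges, is \emph{$\kappa$-spread} if every set $R$ of vertices is contained in at most a $\kappa^{-|R|}$ proportion of its edges. We use the following result of Frankston, Kahn, Narayanan, and Park, which sharpens the spread lemma of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}.

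\begin{theorem}[{\cite[Theorem 1.6]{FKNP}}]\label{fknp}
There is an absolute constant $K$ such that the following holds for all large $s$. Let $\mathcal H$ be a $\kappa$-spread hypergraph on $[N]$ with edges of size at most $s$. Then a uniformly random subset of $[N]$ of any given size at least $KN\kappa^{-1}\log s$ contains an edge of $\mathcal H$ with probability at least $1/2$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem \ref{off}]
Put $\delta=1/(8Kst\log s)$ and $n=\lceil t^2\delta^{-s}\rceil$. Suppose that $|A|=|B|=n$ and that $\Delta\colon A\times B\to[N]$ has no canonical $K_{s,t}$. By adding unused colors, we may assume that $2t$ divides $N$.

Choose $a_1,\dots,a_s\in A$ independently and uniformly. For $b\in B$ and nonempty $I\subseteq[s]$, let $P_I(b)$ be the proportion of $b'\in B$ such that $\Delta(a_i,b')=\Delta(a_i,b)$ for all $i\in I$. Call $b$ \emph{good} if the colors $\Delta(a_1,b),\dots,\Delta(a_s,b)$ are distinct and $P_I(b)\le(2\delta)^{|I|}$ for all nonempty $I$.

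Fix $b$, and put $r=\lceil\log_2(16s)\rceil$. Lemma \ref{count}(ii) with $X=A$, $Y=B$, and $f=\Delta(\cdot,b)$ gives $\|d\|_s\le\delta^r+2\delta^{s/3}\le2\delta^r$ for large $s$. Exchanging the order of the expectations,
\[
\E_{a_1,\dots,a_s}P_I(b)^r=\E_{b_1,\dots,b_r}\,d(b_1,\dots,b_r)^{|I|}\le\|d\|_s^{|I|}\le(2\delta^r)^{|I|}.
\]
Hence $\Prob[P_I(b)>(2\delta)^{|I|}]\le2^{(1-r)|I|}\le(8s)^{-|I|}$. The sum of these bounds over nonempty $I$ is $(1+\frac1{8s})^s-1<1/4$.

By \eqref{coll} and Lemma \ref{count}(i), for $i\ne j$ and uniformly random $b$,
\[
\Prob[\Delta(a_i,b)=\Delta(a_j,b)]\le\E\rho_A(b)\le\delta^{s/(s-1)}+s/n\le2\delta.
\]
So the $s$ colors at $b$ fail to be distinct with probability at most $s^2\delta\le1/4$. We may therefore fix $a_1,\dots,a_s$ for which at least $n/2$ vertices are good.

Let $\mathcal H$ have one edge $\{\Delta(a_1,b),\dots,\Delta(a_s,b)\}$ for each good $b$. The colors of a nonempty set $R$ can be assigned to distinct positions in $[s]$ in at most $s^{|R|}$ ways, and each assignment is realized by at most $(2\delta)^{|R|}n$ good vertices. Thus $R$ lies in at most a proportion $2(2s\delta)^{|R|}\le(4s\delta)^{|R|}$ of the edges. In other words, $\mathcal H$ is $\kappa$-spread with $\kappa=2Kt\log s$.

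As in the application of spreadness to sunflowers \cite{ALWZ,BCW}, split $[N]$ randomly into $2t$ equal parts. By Theorem \ref{fknp}, the expected number of parts containing an edge is at least $t$. So $\mathcal H$ has $t$ pairwise disjoint edges. The corresponding vertices of $B$, together with $a_1,\dots,a_s$, span a rainbow $K_{s,t}$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{conclusion}

The main question left open is the following.

\begin{problem}
Does $\log ER_B(m)/(m\log m)$ converge, and if so, to which value in $[1,2]$?
\end{problem}

By Theorem \ref{zar}, a limit greater than $1$ would give $K_{m,m}$-free graphs of density $\Omega(m^{-2})$ on $m^{(1+\Omega(1))m}$ vertices, far more than random graphs provide.

A limit less than $2$ would also have consequences of Zarankiewicz type. Suppose that an abelian group $G$ is covered by $q<m^2$ translates $S+g_1,\dots,S+g_q$ of a set $S$ which contains no sumset $X+Y$ with $|X|=|Y|=m$. Greedily choose $A\subseteq G$ with $|A|\ge|G|/q^2$ such that no two distinct elements of $A$ differ by any $g_i-g_j$. Color $(a,b)\in A\times A$ by the least $i$ with $a+b\in S+g_i$. There are too few colors for a rainbow $K_{m,m}$. In any other canonical copy, each vertex $v$ on one side sees a single color $i(v)$. The elements $v-g_{i(v)}$ are distinct, and together with the other side they give a forbidden sumset in $S$. Hence $ER_B(m)>|G|/m^4$.

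A limit less than $2$ would therefore improve the K\H{o}v\'ari-S\'os-Tur\'an exponent for the sum graphs of such sets. The recent improvements of that theorem by Mubayi \cite{Mubayi} and Person \cite{Person1,Person2} save only lower-order factors.

Finally, Theorem \ref{size} determines $\widehat{ER}_B(m)$ up to an exponential factor, and we have not optimized the constant $44$. In view of Theorem \ref{main}, it is natural to ask whether the lower bound gives the correct base.

\begin{problem}
Is it true that $\widehat{ER}_B(m)=m^{2m}e^{o(m)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJMP} N. Alon, T. Jiang, Z. Miller, and D. Pritikin, \emph{Properly colored subgraphs and rainbow subgraphs in edge-colorings with local constraints}, Random Structures Algorithms \textbf{23} (2003), 409--433.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. (2) \textbf{194} (2021), 795--815.

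\bibitem{ASS} M. Az\'ocar Carvajal, G. Santos, and M. Schacht, \emph{Canonical Ramsey numbers for partite hypergraphs}, arXiv:2411.16218.

\bibitem{BCW} T. Bell, S. Chueluecha, and L. Warnke, \emph{Note on sunflowers}, Discrete Math. \textbf{344} (2021), 112367.

\bibitem{DM} D. Dob\'ak and E. Mulrenin, \emph{Sharp exponents for bipartite Erd\H{o}s-Rado numbers}, J. Graph Theory \textbf{112} (2026), 96--102.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, Vol. II, North-Holland, 1975, 609--627.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{ErRo} P. Erd\H{o}s and C. C. Rousseau, \emph{The size Ramsey number of a complete bipartite graph}, Discrete Math. \textbf{113} (1993), 259--262.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021), 475--495.

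\bibitem{GMSW} L. Gishboliner, A. Milojevi\'c, B. Sudakov, and Y. Wigderson, \emph{Canonical Ramsey numbers of sparse graphs}, SIAM J. Discrete Math. \textbf{39} (2025), 1491--1519.

\bibitem{GHMS} S. Gvozdi\'c, Z. Hunter, A. Milojevi\'c, and B. Sudakov, \emph{Sharp bounds for off-diagonal and tripartite canonical Ramsey numbers}, arXiv:2610.03358.

\bibitem{Jud} \emph{Judicious $r$-partitions of $r$-graphs}, preprint, arXiv:2612.46904, Section 2.

\bibitem{Kleitman} D. J. Kleitman, \emph{Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint}, J. Combinatorial Theory \textbf{5} (1968), 157--163.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LR} H. Lefmann and V. R\"odl, \emph{On Erd\H{o}s-Rado numbers}, Combinatorica \textbf{15} (1995), 85--104.

\bibitem{Mubayi} D. Mubayi, \emph{Sharper Zarankiewicz and diagonal bipartite Ramsey bounds}, arXiv:2609.32937.

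\bibitem{Person1} Y. Person, \emph{Another proof that the two color bipartite Ramsey number is $O(2^t)$}, arXiv:2609.40288.

\bibitem{Person2} Y. Person, \emph{The bipartite Ramsey number of $K_{t,t}$ is at most $2^{t-(\log_2t)^2/1000}$ for sufficiently large $t$}, arXiv:2612.49523.

\bibitem{Rado} R. Rado, \emph{Direct decomposition of partitions}, J. London Math. Soc. \textbf{29} (1954), 71--83.

\end{thebibliography}

\end{document}
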